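\documentclass[10pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RST}{\mathrm{RST}}
\newcommand{\HH}{\mathbb{H}^{d+1}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Infinite branches of the Hyperbolic Radial Spanning Tree: a short proof}
\author{Claude}
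\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coupier, Flammant and Tran described the infinite branches of the Radial Spanning Tree (RST) of a Poisson process in hyperbolic space. Every branch converges to the boundary, every boundary point is reached, and a deterministic boundary point is almost surely reached only once. The points reached several times form a dense set, which is countable in the plane. We give a short, self-contained proof of this theorem, for all dimensions and intensities. It has two ingredients. A first moment count of the paths inside a thin annulus controls the fluctuations of all branches. Then, erasing the Poisson points of one region of bounded volume makes all the branches with a given limit merge. Neither a percolation argument nor the Directed Spanning Forest is needed.
\end{abstract}

\textbf{Key words:} stochastic geometry, hyperbolic space, Radial Spanning Tree, Poisson point process, Mecke formula, coalescence.
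\bigbreak
\textbf{AMS 2020 Subject Classification:} Primary 60D05, 60K35.

\section{Introduction}

A basic problem about a random geometric tree is to compare its infinite branches with the directions of the ambient space. This paper deals with the Radial Spanning Tree (RST) of Baccelli and Bordenave \cite{BB}. Its vertices are an origin $0$ and the points of a homogeneous Poisson process $\cN$ of intensity $\lambda$. Each $z\in\cN$ looks at the vertices of smaller radius and takes the nearest one as its parent $A(z)$. An \emph{infinite backward path} is a sequence of vertices $(z_k)_{k\ge0}$ that starts at $z_0=0$ and satisfies $A(z_{k+1})=z_k$ for all $k$.

In the Euclidean plane, these paths were studied in \cite{BB} and by Baccelli, Coupier and Tran \cite{BCT}. The main tool is the \emph{straightness} property of Howard and Newman \cite{HN}, which says that subtrees rooted far from the origin are thin. Garcia-Sanchez \cite{GS} recently proved that the Euclidean RST is straight in all dimensions.

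The RST of the hyperbolic space $\HH$ was introduced by Coupier, Flammant and Tran \cite{CFT}. The same authors went on to study the traces of its subtrees on the boundary $\partial\HH$ \cite{CFT2}, and Rosen, Schulte, Th\"ale and Trapp \cite{RSTT} studied its edge lengths and the degree of its root. Our purpose is to give a simple proof of the main result of \cite{CFT}.

\begin{theorem}[Coupier, Flammant and Tran]
\label{Thm:main}
Let $d\ge1$ and $\lambda>0$. The RST of $\HH$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely (a.s.), each infinite backward path converges to a point of $\partial\HH$.
\item A.s., each point of $\partial\HH$ is the limit of an infinite backward path.
\item For each fixed $\xi\in\partial\HH$, a.s.\ exactly one infinite backward path converges to $\xi$.
\item A.s., the points that are limits of two or more infinite backward paths form a dense subset of $\partial\HH$.
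\item If $d=1$, this subset is a.s.\ countable.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{CFT}. It bounds the angular deviations in a thin annulus by a block percolation argument, and propagates the bound by an induction over annuli. For (iii), it couples the RST with the hyperbolic Directed Spanning Forest and applies the corresponding uniqueness theorem for that forest. The latter is one of the main results of a separate paper by Flammant \cite{Fla}, based on mass transport.

We keep from \cite{CFT,Fla} the plan of treating a thin annulus first, but we simply count the paths it contains. In an annulus of width $\delta$, the expected number of sequences of Poisson points with a given start, decreasing radii and steps at most $j$ is bounded by $\exp(C\delta e^{dj/2})$. An edge of length about $j$ requires an empty ball, which costs $\exp(-ce^{dj/2})$. For small $\delta$ the cost wins. Minkowski's inequality then sums the contributions of the annuli. We measure displacements by the Euclidean distance of the ball model, which handles angles and radii together and spares us from giving a special shape to the edges.

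The main simplification concerns (iii). By rotation invariance, the fluctuation bound implies that, with probability at least $1/2$, all the paths coming from $\xi$ enter the ball of radius $r$ around $0$ within a region of bounded diameter. We erase the Poisson points of radius less than $r$ in a wide moat around this region. The paths still arrive at the same vertices, but now they have to merge before they can leave. So uniqueness has positive probability, and it is a tail event.

Several ideas are borrowed. The factorial gained by counting ordered sequences is familiar from the study of descending chains \cite{HM,DL}. The passage from straightness to (i), (ii) and (iv) is the argument of \cite{HN}, and (v) comes from planarity, as in \cite{BCT,CFT}. Local modification is a classical way to prove coalescence \cite{LN}; the property of $\cN$ that we use is called deletion tolerance in \cite{HS}. The principle that hyperbolic geometry keeps paths close, and so gives them repeated chances to merge, appears in \cite{Fla} and, for first passage percolation, in \cite{BM}. No result of these papers is assumed. We use only textbook facts: the formulas of Section \ref{S:space}, the Mecke formula, Kolmogorov's 0--1 law and the non-planarity of $K_{3,3}$.

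\medbreak
Section \ref{S:def} fixes the notation and states the fluctuation bounds. Theorem \ref{Thm:main} is derived from them in Section \ref{S:main}, and they are proved in Sections \ref{S:annulus} and \ref{S:global}. The appendix checks planarity for $d=1$.

\section{Definitions, notation and basic properties}
\label{S:def}

The letters $c$ and $C$ stand for positive finite constants that depend only on $d$ and $\lambda$. They may change at each occurrence, unless they carry a subscript.

\subsection{The hyperbolic space}
\label{S:space}

We identify $\HH$, of curvature $-1$, with the Poincar\'e open unit ball of $\mathbb{R}^{d+1}$, and $\partial\HH$ with the unit sphere $\Sd$; see \cite{Rat}. Limits, closures and diameters refer to the Euclidean norm $\|\cdot\|$. The hyperbolic distance is $d(\cdot,\cdot)$, and $|z|:=d(0,z)$ is the \emph{radius} of $z$. We write $[x,y]$ for a geodesic segment, $B(x,r)$ for an open hyperbolic ball, and $B(r):=B(0,r)$.

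The point of radius $r$ and direction $u\in\Sd$ is $(r;u):=\tanh(r/2)\,u$. The hyperbolic volume and the surface measure $\nu$ of $\Sd$ satisfy
\begin{equation}
\label{E:vol}
d\Vol(r;u)=\sinh^d(r)\,dr\,d\nu(u),\qquad
\nu\{u:\|u-a\|\le t\}\le Ct^d\quad(a\in\mathbb{R}^{d+1},\ t>0).
\end{equation}
For $x=(r;u)$ and $y=(s;v)$, the distance formula of the ball model and the law of cosines read
\begin{align}
\sinh\big(d(x,y)/2\big)&=\|x-y\|\cosh(r/2)\cosh(s/2),\label{E:dist}\\
\cosh d(x,y)&=\cosh(r-s)+\tfrac12\|u-v\|^2\sinh r\,\sinh s.\label{E:cos}
\end{align}
Since $|y|\ge|x|-d(x,y)$, formula \eqref{E:dist} gives
\begin{equation}
\label{E:edge}
\|x-y\|\le 2e^{(d(x,y)-|x|-|y|)/2}\le 2e^{d(x,y)-|x|}.
\end{equation}

\subsection{The hyperbolic RST}

Let $\cN$ be a Poisson process with intensity measure $\lambda\Vol$. Almost surely, the distances between points of $\cN\cup\{0\}$ are all different, no three of these points lie on a geodesic, and each $B(r)$ contains finitely many of them. Also, $\cN$ a.s.\ accumulates at every point of $\Sd$, because neighbourhoods of boundary points have infinite volume. We always work on this event.

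The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
\begin{equation}
\label{E:mecke}
\EE\sum_{\substack{z_0,\dots,z_k\in\cN\\ \text{distinct}}}f(z_0,\dots,z_k;\cN)
=\lambda^{k+1}\int\EE f\big(z_0,\dots,z_k;\cN\cup\{z_0,\dots,z_k\}\big)\,d\Vol^{\otimes(k+1)}.
\end{equation}

\begin{definition}[Radial Spanning Tree]
The \emph{parent} $A(z)$ of $z\in\cN$ is the point of $(\cN\cup\{0\})\cap B(|z|)$ at the smallest hyperbolic distance from $z$, and $z$ is a \emph{daughter} of $A(z)$. The graph $\RST(\cN)$ has vertex set $\cN\cup\{0\}$ and an edge from each $z\in\cN$ to $A(z)$.
\end{definition}

The radius strictly decreases along $z,A(z),A(A(z)),\dots$, so this sequence reaches $0$ and the graph is a tree. Let $\cD(z)$ be the set of descendants of a vertex $z$, including $z$ itself. The next fact is needed only for (v), and is proved in Appendix \ref{S:planar}.

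\begin{proposition}
\label{Prop:planar}
Let $d=1$. Almost surely, two distinct segments $[a,A(a)]$ and $[b,A(b)]$, with $a,b\in\cN$, can meet only at a common endpoint.
\end{proposition}

\subsection{Outline of the proof}

Given $\delta\in(0,1]$, cut the space into the annuli $\cC_m:=\{z:m\delta\le|z|<(m+1)\delta\}$, $m\ge0$.

\begin{definition}[Runs]
A \emph{run} in $\cC_m$ is a sequence $\gamma=(z_0,\dots,z_k)$, $k\ge0$, of points of $\cN\cap\cC_m$ such that $z_{i+1}=A(z_i)$ for $i<k$. Its \emph{length} is
\[
\ell(\gamma):=\sum_{i=0}^k\|z_i-A(z_i)\|.
\]
The set of all runs in $\cC_m$ is denoted by $\Gamma_m$.
\end{definition}

Note that the length includes the edge from $z_k$ to its parent, which may leave the annulus.

\begin{proposition}
\label{Prop:annulus}
There is $\delta=\delta(d,\lambda)\in(0,1]$ such that, for all $m\ge0$,
\[
\EE\sum_{\gamma\in\Gamma_m}\ell(\gamma)^{d+1}\le Ce^{-m\delta}.
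\]
\end{proposition}

We fix this $\delta$. For $n\ge1$, define the \emph{level}
\[
\cL_n:=\{z\in\cN:|A(z)|<n\delta\le|z|\}.
\]
The sets $\cD(z)$, $z\in\cL_n$, form a partition of $\cN\setminus B(n\delta)$. Every infinite backward path has exactly one vertex in $\cL_n$, namely its first vertex outside $B(n\delta)$. We measure the spread of the subtree of $z\in\cN$ by
\[
W(z):=\sup_{y\in\cD(z)}\|y-A(z)\|.
\]

\begin{proposition}
\label{Prop:global}
For all $n\ge1$,
\[
\EE\sum_{z\in\cL_n}W(z)^{d+1}\le Ce^{-n\delta}.
\]
\end{proposition}

\begin{proposition}[Straightness]
\label{Prop:straight}
Almost surely, all the levels $\cL_n$ are finite, all the vertices have finite degree, and $\varepsilon_n:=\max_{z\in\cL_n}\diam\cD(z)$ tends to $0$.
\end{proposition}

Points (i), (ii), (iv) and (v) are deterministic consequences of Propositions \ref{Prop:planar} and \ref{Prop:straight}. Point (iii) also uses the rate in Proposition \ref{Prop:global}.

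\section{Proof of Theorem \ref{Thm:main}}
\label{S:main}

In this section we take the propositions of Section \ref{S:def} for granted, and \emph{path} means infinite backward path.

\subsection{Existence: points (i), (ii), (iv) and (v)}

\paragraph{Proof of (i) and (ii).}
From its vertex in $\cL_n$ onwards, a path stays in a set of diameter at most $\varepsilon_n$. So it is a Cauchy sequence for the Euclidean norm. It leaves every $B(r)$, so its limit lies in $\Sd$. This proves (i).

For a vertex $z$, consider the closed set $\Psi_z:=\overline{\cD(z)}\cap\Sd$. We claim that
\begin{equation}
\label{E:trace}
\xi\in\Psi_z\iff\text{some path through $z$ converges to $\xi$}.
\end{equation}
The implication from right to left is clear. Conversely, let $\xi\in\Psi_z$. Since $z$ has finitely many daughters, one of them, say $y$, satisfies $\xi\in\Psi_y$. Iterating, and adding the ancestors of $z$, we get a path through $z$ all of whose vertices $y$ satisfy $\xi\in\Psi_y$. Its vertex in $\cL_n$ is within Euclidean distance $\varepsilon_n$ of $\xi$, so its limit is $\xi$. This proves \eqref{E:trace}. As $\Psi_0=\Sd$, point (ii) follows.

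\paragraph{Proof of (iv) and (v).}
Let $U\subset\Sd$ be a nonempty open spherical cap, and take $n$ with $\varepsilon_n<\diam U$. The finitely many closed sets $\Psi_z$, $z\in\cL_n$, cover $\Sd$, and none of them contains $U$. Since $U$ is connected, two of them share a point of $U$. By \eqref{E:trace}, this point is the limit of two paths with different vertices in $\cL_n$. This proves (iv).

Let $d=1$. A point reached by two paths belongs to $\Psi_x\cap\Psi_y$ for two distinct daughters $x,y$ of some vertex. There are countably many such pairs, so it suffices to show that $\Psi_x\cap\Psi_y$ has at most two points.

Suppose that it contains three points $\xi_1,\xi_2,\xi_3$, and draw the edges as geodesics. A geodesic segment $[a,b]$ has Euclidean diameter $\|a-b\|$, so by Proposition \ref{Prop:planar} each path, completed by its limit, is a simple arc. By \eqref{E:trace}, the subtree of $x$ then contains a tripod: three arcs that join one vertex to $\xi_1,\xi_2,\xi_3$ and are otherwise disjoint. So does the subtree of $y$, and these two tripods meet only at the $\xi_i$. A third tripod with the same feet can be drawn outside the unit disc. We have embedded $K_{3,3}$ in the plane, which is impossible. This proves (v).

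\subsection{Uniqueness: point (iii)}

Fix $\xi\in\Sd$ and set
\[
Z_m(\cN):=\#\{z\in\cL_m:\xi\in\Psi_z\},\qquad Z(\cN):=\sup_{m\ge1}Z_m(\cN).
\]
By \eqref{E:trace}, $Z_m$ counts the different initial pieces, up to $\cL_m$, of the paths converging to $\xi$. So a.s.\ $1\le Z_1\le Z_2\le\cdots$, and $Z$ is the number of these paths. We must show that $Z=1$ a.s.

Let $M$ be a deterministic Borel subset of some ball $B(r)$. Then $\cN\setminus M$ has the law of $\cN$ conditioned on the event $\{\cN\cap M=\emptyset\}$. Hence, for every measurable set $E$ of configurations,
\begin{equation}
\label{E:deletion}
\PP[\cN\in E]\ge e^{-\lambda\Vol(M)}\,\PP[\cN\setminus M\in E].
\end{equation}
In particular, every almost sure property of $\cN$ holds a.s.\ for $\cN\setminus M$.

\begin{lemma}[Erasing points]
\label{Lem:erase}
Almost surely, each path of one of the trees $\RST(\cN)$ and $\RST(\cN\setminus M)$ shares all but finitely many of its vertices with exactly one path of the other. In particular, $Z(\cN\setminus M)=Z(\cN)$.
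\end{lemma}

\begin{proof}
If neither $z$ nor $A(z)$ is erased, then $z$ keeps its parent. The erased points are finitely many and have finitely many daughters, so the two trees differ by finitely many edges. A path of either tree therefore has a tail made of edges of the other. In a rooted tree, such a tail extends to the root in exactly one way.
\end{proof}

The \emph{gate at radius $r$} of a path is its last vertex in $B(r)$. For $r=n\delta$, this is the parent of its vertex in $\cL_n$.

\begin{lemma}[Locating the gates]
\label{Lem:gates}
There is $R=R(d,\lambda)>0$ such that, for every $r=n\delta$ with $n\ge1$, the following event $G_r$ has probability at least $1/2$: all the paths converging to $\xi$ have their gate at radius $r$ in $B(x_r,R)$, where $x_r:=(r;\xi)$.
\end{lemma}

\begin{proof}
For $K>0$ and $u\in\Sd$, consider the event
\[
F(u):=\big\{\exists z\in\cL_n:\ Ke^{-r}<\|u-A(z)\|\le W(z)\big\}.
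\]
By rotation invariance, its probability does not depend on $u$. Averaging over $u$, then using \eqref{E:vol} and Proposition \ref{Prop:global}, we get
\[
\PP[F(\xi)]\le C\,\EE\sum_{z\in\cL_n}W(z)^d\,\ind_{\{W(z)>Ke^{-r}\}}
\le\frac{Ce^r}{K}\,\EE\sum_{z\in\cL_n}W(z)^{d+1}\le\frac{C}{K}.
\]
Fix $K$, independent of $n$, such that the last bound is at most $1/2$.

Suppose that $F(\xi)$ fails. Take a path converging to $\xi$, let $z$ be its vertex in $\cL_n$ and $w=A(z)$ its gate. Since $\xi\in\overline{\cD(z)}$, we have $\|\xi-w\|\le W(z)$, and therefore $\|\xi-w\|\le Ke^{-r}$. Moreover $\|\xi-x_r\|=1-\tanh(r/2)\le2e^{-r}$. As $|w|<r$, formula \eqref{E:dist} yields
\[
\sinh\big(d(w,x_r)/2\big)\le(K+2)e^{-r}\cosh^2(r/2)\le K+2.
\]
So any $R$ with $\sinh(R/2)>K+2$ will do.
\end{proof}

\paragraph{Proof of (iii).}
Let $m\ge1$ and choose $r=n\delta>m\delta+3R$. Define the moat and the thinned configuration
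\[
M:=B(r)\cap\big(B(x_r,3R)\setminus B(x_r,R)\big),\qquad\cN':=\cN\setminus M.
\]
We claim that $Z_m(\cN')=1$ a.s.\ on the event that $\cN$ satisfies $G_r$.

On that event, the finite set
\[
Q:=\cN\cap B(r)\cap B(x_r,R)\subset\cN'
\]
contains the gates at radius $r$ of all the paths of $\RST(\cN)$ converging to $\xi$. It is nonempty by (ii). Let $v$ be its point of smallest radius.

First, \emph{every point of $Q$ is a descendant of $v$ in $\RST(\cN')$}. Indeed, let $w\in Q\setminus\{v\}$ and let $w'$ be its parent in that tree. Since $|v|<|w|$, we have $d(w,w')\le d(w,v)<2R$, so $w'\in B(r)\cap B(x_r,3R)$. Now $w'\ne0$ because $r>3R$, and $w'\notin M$. Thus $w'\in Q$. The successive parents of $w$ have decreasing radii and stay in the finite set $Q$ until they reach $v$.

Second, \emph{every path of $\RST(\cN')$ converging to $\xi$ meets $Q$}. By Lemma \ref{Lem:erase}, such a path $\pi'$ shares a tail with a path $\pi$ of $\RST(\cN)$, which also converges to $\xi$. The gate $w$ of $\pi$ lies in $Q$, and all the later vertices of $\pi$ lie outside $B(r)$. None of these vertices is erased, so the edges between them are edges of $\RST(\cN')$. Hence $\pi'$ passes through $w$.

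Therefore all the paths of $\RST(\cN')$ converging to $\xi$ pass through $v$. Since $|v|>r-R>m\delta$, they have the same vertex in $\cL_m$, which proves the claim.

By \eqref{E:deletion} and Lemma \ref{Lem:gates},
\[
\PP[Z_m(\cN)=1]\ge e^{-\lambda\Vol(M)}\,\PP[G_r]\ge\tfrac12e^{-\lambda\Vol(B(3R))}.
\]
The right-hand side does not depend on $m$, so letting $m\to\infty$ gives $\PP[Z(\cN)=1]>0$.

Finally, Lemma \ref{Lem:erase} shows that a.s.\ $Z(\cN)=\limsup_{k\to\infty}Z(\cN\setminus B(k\delta))$. The right-hand side is measurable for the tail $\sigma$-field of the independent sequence $(\cN\cap\cC_k)_{k\ge0}$. By Kolmogorov's 0--1 law, $Z(\cN)=1$ a.s. \qed

\section{Proof of Proposition \ref{Prop:annulus}}
\label{S:annulus}

Until the choice of $\delta\in(0,1]$ at the end of the proof, no constant depends on $\delta$. A run $(z_0,\dots,z_k)$ has \emph{type} $j\in\{1,2,\dots\}$ if
\[
j-1<\max_{0\le i\le k}d(z_i,A(z_i))\le j.
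\]
Put $t_j:=e^{dj/2}$. We bound the expected number of runs in $\cC_m$ with given $k$ and $j$.

\paragraph{Step 1: the room available to a run.}
Such a run belongs to the deterministic set
\[
\Delta_{k,j}:=\big\{(z_0,\dots,z_k)\in\cC_m^{k+1}:\ |z_i|<|z_{i-1}|\text{ and }d(z_{i-1},z_i)\le j\text{ for }1\le i\le k\big\}.
\]
Write $z_i=(r_i;u_i)$. On this set, \eqref{E:cos} gives $\|u_i-u_{i-1}\|^2\le2e^j/\sinh^2(r_i)$. By \eqref{E:vol}, once the radii and $u_{i-1}$ are fixed, the possible directions $u_i$ have mass at most $C_0t_j$ for the measure $\sinh^d(r_i)\,d\nu(u_i)$.

Integrate over $u_k,\dots,u_1$, in this order. Then integrate over $r_1>\dots>r_k$, which lie in an interval of length $\delta$ and so contribute at most $\delta^k/k!$. Finally integrate over $z_0$. We obtain
\begin{equation}
\label{E:room}
\Vol^{\otimes(k+1)}(\Delta_{k,j})\le\Vol(\cC_m)\,\frac{(C_0\delta t_j)^k}{k!}\le Ce^{dm\delta}\,\frac{(C_0\delta t_j)^k}{k!}.
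\end{equation}

\paragraph{Step 2: the cost of its longest edge.}
We use the same inscribed ball as \cite[Appendix A]{CFT}. For $z=(r;u)$ with $r>j-1$, let $V_j(z)$ be the open ball with centre $(r-\frac{j-1}{2};u)$ and radius $\frac{j-1}{2}$; it is empty if $j=1$. By the triangle inequality, $V_j(z)\subset B(z,j-1)\cap B(|z|)$. By \eqref{E:vol}, its volume is at least $ct_j$ when $j\ge2$. So, for all $j\ge1$,
\begin{equation}
\label{E:void}
\PP[\cN\cap V_j(z)=\emptyset]\le Ce^{-c_0t_j}.
\end{equation}

A run of type $j$ has a vertex $z_i$ with $|z_i|\ge d(z_i,A(z_i))>j-1$. By the definition of the parent, $V_j(z_i)$ contains no point of $\cN$. We sum over the $k+1$ possible values of $i$ and apply \eqref{E:mecke}, noting that adding points to $\cN$ can only lower the probability that a ball is empty. With \eqref{E:room} and \eqref{E:void}, this gives
\begin{equation}
\label{E:count}
\EE\,\#\{\gamma\in\Gamma_m\text{ of type $j$ with $k+1$ vertices}\}
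\le Ce^{dm\delta}\,(k+1)\,\frac{(\lambda C_0\delta t_j)^k}{k!}\,e^{-c_0t_j}.
\end{equation}

\paragraph{Step 3: conclusion.}
By \eqref{E:edge}, each run counted in \eqref{E:count} has length at most $2(k+1)e^{j-m\delta}$. Using $k+1\le2^k$, we find
\begin{align*}
\EE\sum_{\gamma\in\Gamma_m}\ell(\gamma)^{d+1}
&\le Ce^{-m\delta}\sum_{j\ge1}e^{(d+1)j-c_0t_j}\sum_{k\ge0}(k+1)^{d+2}\,\frac{(\lambda C_0\delta t_j)^k}{k!}\\
&\le Ce^{-m\delta}\sum_{j\ge1}\exp\Big((d+1)j-\big(c_0-2^{d+2}\lambda C_0\delta\big)e^{dj/2}\Big).
\end{align*}
Choose $\delta\in(0,1]$ with $2^{d+2}\lambda C_0\delta\le c_0/2$. The last series then converges. \qed

\section{Proof of Propositions \ref{Prop:global} and \ref{Prop:straight}}
\label{S:global}

\paragraph{Proof of Proposition \ref{Prop:global}.}
Put $p:=d+1$. For $z\in\cL_n$ and $m\ge n$, let $\ell_m(z)$ be the largest length of a run in $\cC_m$ made of points of $\cD(z)$, or $0$ if there is none.

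Let $y\in\cD(z)$. The vertices $y,A(y),\dots,z$ have decreasing radii, all at least $n\delta$. So they split into runs, at most one in each $\cC_m$ with $m\ge n$. Their outgoing edges lead from $y$ to $A(z)$. Hence
\[
W(z)\le\sum_{m\ge n}\ell_m(z).
\]
The sets $\cD(z)$, $z\in\cL_n$, are disjoint, so $\sum_{z\in\cL_n}\ell_m(z)^p\le\sum_{\gamma\in\Gamma_m}\ell(\gamma)^p$. By Minkowski's inequality and Proposition \ref{Prop:annulus},
\[
\Big(\EE\sum_{z\in\cL_n}W(z)^p\Big)^{1/p}
\le\sum_{m\ge n}\Big(\EE\sum_{z\in\cL_n}\ell_m(z)^p\Big)^{1/p}
\le C\sum_{m\ge n}e^{-m\delta/p}\le Ce^{-n\delta/p}.
\]
This is the required bound. \qed

\paragraph{Proof of Proposition \ref{Prop:straight}.}
By Proposition \ref{Prop:global}, the sum $\sum_{n\ge1}\sum_{z\in\cL_n}W(z)^{d+1}$ is a.s.\ finite. Since $\diam\cD(z)\le2W(z)$, it follows that $\varepsilon_n\to0$.

If $z\in\cL_n$ and $|z|\ge n\delta+1$, then
\[
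W(z)\ge\|z-A(z)\|\ge\tanh\frac{n\delta+1}{2}-\tanh\frac{n\delta}{2}>0.
\]
For each $n$ there are thus finitely many such $z$, so $\cL_n$ is finite. Lastly, the daughters of a vertex of $B(n\delta)$ all belong to the finite set $(\cN\cap B(n\delta))\cup\cL_n$, so all degrees are finite. \qed

\appendix

\section{Proof of Proposition \ref{Prop:planar}}
\label{S:planar}

Write $a'=A(a)$ and $b'=A(b)$. Two edges with a common endpoint meet nowhere else, since no three vertices lie on a geodesic. So assume that $a,a',b,b'$ are distinct, and that $|a|>|b|$. Both $b$ and $b'$ have smaller radius than $a$, hence
\begin{equation}
\label{E:closer}
d(a,a')<d(a,b),\qquad d(a,a')<d(a,b').
\end{equation}

In the hyperboloid model, each function $x\mapsto\cosh d(x,q)$ is the restriction of a linear form, and the points of a geodesic segment are combinations of its endpoints with non-negative coefficients. It is therefore enough to find a linear combination $f$ of such functions that is negative at $a,a'$ and positive at $b,b'$. Then $f<0$ on $[a,a']$ and $f>0$ on $[b,b']$.

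If $|a'|<|b|$, then $d(b,b')<d(b,a')$ by the definition of $b'$. Together with \eqref{E:closer}, this shows that
\[
f(x):=\cosh d(x,a')-\cosh d(x,b')
\]
has the required signs. If $|a'|>|b|$, take
\[
f(x):=\frac{\cosh d(x,a)}{\cosh d(a,a')}-\frac{\cosh|x|}{\cosh|b|}.
\]
At $a$ and $a'$, the first ratio is at most $1$ and the second exceeds $1$. At $b$ and $b'$, the first ratio exceeds $1$ by \eqref{E:closer} and the second is at most $1$. \qed

\end{document}
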